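\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle_n}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}

\title[Interacting diffusions on graphs with unbounded degrees]{Quenched asymptotics for interacting diffusions on random graphs with unbounded degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

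\begin{document}

\begin{abstract}
We study diffusions with pairwise interaction on a large, possibly diluted, inhomogeneous random graph. Lu\c{c}on proved a quenched mean-field limit when the renormalized degrees are uniformly bounded, and asked whether this bound can be discarded. For bounded interactions we remove it, and we only require the average degree to diverge. With nondegenerate noise, the limit holds for every square-integrable graphon and every bounded measurable interaction. With arbitrary noise and Lipschitz interaction, it holds under an Osgood condition on the degree distribution, which we show to be necessary for rank-one graphons. On power-law graphs with kernel $(xy)^{-\alpha}$, the limit therefore holds with noise for $\alpha<1/2$, and can fail without noise for every $\alpha>0$. For $\alpha>1/2$ it can fail with noise too: we give a model whose empirical measure has a random limit. We also obtain vertex-by-vertex rates, which cover the hubs.
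\end{abstract}

\maketitle

\section{The model}

\subsection{Diffusions on a weighted graph}
Fix $T>0$ and write $[n]=\{1,\dots,n\}$. We consider the system in $\R^d$
\begin{equation}\label{eq:sys}
\dd\theta_{i,t}=c(\theta_{i,t})\dd t+\sum_{j=1}^nA_{ij}\Gamma(\theta_{i,t},\theta_{j,t})\dd t+\sigma\dd B_{i,t},\qquad t\le T,\ i\in[n].
\end{equation}
The $B_i$ are independent standard Brownian motions, $\sigma$ is a constant $d\times d$ matrix, and $A=A^{(n)}$ has nonnegative entries and zero diagonal. We call $D_i=\sum_jA_{ij}$ the renormalized degree of $i$.

The quenched mean-field limit of \eqref{eq:sys} on inhomogeneous random graphs was obtained by Lu\c{c}on \cite{L}, in a regime where $\max_iD_i$ stays bounded. This excludes power-law graphs, unless the interaction felt by each hub is scaled down by its degree. What happens otherwise is left open in \cite[\S2.7]{L}, and is the subject of this paper.

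\subsection{The random graph}
As in \cite{L}, the main case is
\begin{equation}\label{eq:rg}
A_{ij}=\frac{\kappa_i^{(n)}}{n}\,\xi_{ij},\qquad \bar A=\mathbb E[A],\qquad \kappa_n=\max_i\kappa_i^{(n)}.
\end{equation}
The dilution parameters $\kappa_i^{(n)}>0$ are deterministic. The Bernoulli variables $\xi_{ij}$ are either independent for $i\ne j$, or symmetric and independent for $i<j$. Graphs of different sizes may be coupled in any way. We write $\mathbb P,\mathbb E$ for the randomness of the graph. We write $\bP,\bE$ for that of the Brownian motions and initial conditions, the graph being frozen.

\subsection{The limiting kernel}
Vertex $i$ has a position $x_i=x_i^{(n)}$ in a Polish space $I$, which carries a probability measure $\ell$. Put $\ell_n=\frac1n\sum_i\delta_{x_i}$. Let $W\in L^1(\ell\otimes\ell)$ be Borel and nonnegative, not necessarily symmetric. Set
\[
Wf(x)=\int W(x,y)f(y)\ell(\dd y),\qquad D(x)=W1(x),\qquad D^*(y)=\int W(x,y)\ell(\dd x).
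\]
We take a version of $W$ with $D(x)<\infty$ for every $x$. For a vector $f$ and a matrix $M$, let
\[
\av f=\frac1n\sum_if_i,\qquad \|M\|_\square=\max_{f,g\in[-1,1]^n}\frac1n\Big|\sum_{i,j}M_{ij}f_ig_j\Big|.
\]

\begin{definition}\label{def:conv}
We write $A^{(n)}\to W$ if $\ell_n\to\ell$ weakly and if, for each $\eps>0$, there is a bounded continuous $V$ on $I^2$ such that
\[
\|W-V\|_{L^1}\le\eps,\qquad \limsup_n\big\|A^{(n)}-\big(\tfrac1nV(x_i,x_j)\big)_{ij}\big\|_\square\le\eps.
\]
\end{definition}

For $I=[0,1]$ and $x_i=i/n$, this is the convergence in cut norm of the step function $nA_{ij}$ to $W$, as in \cite{BCCZ}.

\subsection{The nonlinear process}
Let $\mathcal C=C([0,T],\R^d)$, and let $(\nu_0^x)_{x\in I}$ be a Borel family of laws on $\R^d$. A \emph{solution of the nonlinear equation} is a Borel family $(\nu^x)_{x\in I}$ of laws on $\mathcal C$ such that $\nu^x$ is the law of the solution of
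\begin{equation}\label{eq:nl}
\dd\bar\theta^x_t=c(\bar\theta^x_t)\dd t+b_t(\bar\theta^x_t,x)\dd t+\sigma\dd B_t,\qquad\bar\theta_0^x\sim\nu_0^x,
\end{equation}
where
\[
b_t(z,x)=\int W(x,y)[\Gamma]_t(z,y)\ell(\dd y),\qquad[\Gamma]_t(z,y)=\int\Gamma(z,z')\nu_t^y(\dd z').
\]
We put $\nu(\dd\theta,\dd x)=\nu^x(\dd\theta)\ell(\dd x)$. By It\^o's formula, its time marginals solve the nonlinear Fokker--Planck equation of \cite{L}.

\section{Main assumptions and results}

\subsection{General assumptions}
Throughout, $c$ is locally Lipschitz and satisfies
\[
(z-z')\cdot(c(z)-c(z'))\le L_c|z-z'|^2.
\]
The $\theta_{i,0}$ are independent, with laws $\nu_0^{x_i}$, and independent of the Brownian motions. We work in one of three regimes.

\begin{itemize}
\item[\textbf{(E)}] \emph{Elliptic noise.} The matrix $\sigma$ is invertible and $\Gamma$ is bounded and measurable. There are $\lambda>0$ and a measurable $h:I\to[1,\infty)$ with $Wh\le\lambda h$ $\ell$-a.e.
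\item[\textbf{(O)}] \emph{Osgood degrees.} The function $\Gamma$ is bounded and Lipschitz, and
\begin{equation}\label{eq:osgood}
\int_0^1\frac{\dd r}{\omega(r)}=\infty,\qquad\omega(r):=\sup\Big\{\int(1+D+D^*)f\,\dd\ell:\ 0\le f\le1,\ \int f\dd\ell\le r\Big\}.
\end{equation}
\item[\textbf{(B)}] \emph{Bounded degrees.} The function $\Gamma$ is Lipschitz, $\sup_xD(x)<\infty$, and $\sup_x\int|z|^2\nu_0^x(\dd z)<\infty$.
\end{itemize}

In (O) and (B), $\sigma$ is arbitrary and may vanish. Regime (B) contains the setting of \cite{L}, where $\sup_x\int W(x,y)^2\ell(\dd y)<\infty$ is assumed.

The condition on $W$ in (E) holds whenever $W$ is a bounded operator on some $L^p(\ell)$, $1\le p\le\infty$: take $\lambda$ larger than its norm and $h=\sum_{k\ge0}\lambda^{-k}W^k1$. In particular it holds for \emph{every} $W\in L^2(\ell\otimes\ell)$. Condition \eqref{eq:osgood} holds if $D+D^*$ has an exponential moment, because then $\omega(r)\le Cr\log(e/r)$.

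For Theorem \ref{th:main} we also use the following assumption. It is no restriction when the positions are i.i.d.\ (Corollary \ref{cor:iid}).
\begin{itemize}
\item[\textbf{(C)}] The map $x\mapsto W(x,\cdot)\in L^1(\ell)$ is continuous, and $x\mapsto\nu_0^x$ is weakly continuous.
\end{itemize}

\subsection{Well-posedness}
\begin{proposition}\label{prop:wp}
Under {\rm(E)} or {\rm(O)}, the nonlinear equation has a unique solution. Under {\rm(B)}, it has a unique solution with $\sup_{x,t}\int|z|^2\nu_t^x(\dd z)<\infty$.
\end{proposition}

This is proved in Appendix \ref{app}. From now on, $\bar\theta_i$ is the solution of \eqref{eq:nl} with position $x_i$, initial condition $\theta_{i,0}$ and noise $B_i$. The processes $\bar\theta_1,\dots,\bar\theta_n$ are independent.

\subsection{Propagation of chaos and convergence of the empirical measure}
Let $\TV(\mu,\mu')=\sup_E|\mu(E)-\mu'(E)|$. For $S\subset[n]$, define on path space
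\[
\nu_n=\frac1n\sum_{i=1}^n\delta_{(\theta_i,x_i)},\qquad\Delta(S)=\TV\Big({\rm Law}\big((\theta_i)_{i\in S}\big),\bigotimes_{i\in S}\nu^{x_i}\Big).
\]
Put $|z|_*=1\wedge|z|$ if $\Gamma$ is bounded, and $|z|_*=|z|$ otherwise.

\begin{theorem}\label{th:main}
Let $A^{(n)}\to W$ be a deterministic sequence. Assume {\rm(C)} and one of {\rm(E)}, {\rm(O)}, {\rm(B)}. If $\Gamma$ is unbounded, assume also $\sup_n\max_iD_i<\infty$. Then:
\begin{enumerate}
\item[(i)] $\bE|\langle\nu_n-\nu,\varphi\rangle|^2\to0$ for every bounded continuous $\varphi$ on $\mathcal C\times I$;
\item[(ii)] if $\Gamma$ is Lipschitz, $\frac1n\sum_i\bE\sup_{t\le T}|\theta_{i,t}-\bar\theta_{i,t}|_*^2\to0$;
\item[(iii)] under {\rm(E)}, $\binom nk^{-1}\sum_{|S|=k}\Delta(S)\to0$ for every $k\ge1$.
\end{enumerate}
For the random graph \eqref{eq:rg}, the hypothesis $A^{(n)}\to W$ holds $\mathbb P$-a.s.\ as soon as $\bar A^{(n)}\to W$ and $\kappa_n=o(n)$.
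\end{theorem}

The condition $\kappa_n=o(n)$ cannot be weakened to $O(n)$: an Erd\H os--R\'enyi graph with bounded mean degree has a positive fraction of isolated vertices. Theorem \ref{th:main} is proved in Section \ref{sec:main}, and its last sentence in Lemma \ref{lem:cut}.

\subsection{Estimates at every vertex}
Above the logarithmic scale we can control each vertex. The deterministic discretization error at $i$ is
\[
q_i^2=\int_0^T\!\!\int\Big|\sum_j\bar A_{ij}[\Gamma]_t(z,x_j)-b_t(z,x_i)\Big|^2\nu_t^{x_i}(\dd z)\dd t.
\]

\begin{theorem}\label{th:unif}
Consider the random graph \eqref{eq:rg}. Suppose that there are a constant $\lambda'$ and deterministic weights $h_i=h_i^{(n)}\ge1$ such that
\[
\sum_j\bar A_{ij}h_j\le\lambda'h_i\quad(i\in[n]),\qquad\eta_n:=\sqrt{\frac{\kappa_n\log n}n}+\max_i\frac{1\wedge q_i}{h_i}\longrightarrow0.
\]
There is a constant $C$ such that, $\mathbb P$-a.s., the following holds for all large $n$.
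\begin{enumerate}
\item[(i)] Under {\rm(B)}, with $h_i\equiv1$,
\[
\max_i\bE\sup_{t\le T}|\theta_{i,t}-\bar\theta_{i,t}|^2\le C\eta_n^2.
\]
\item[(ii)] Under {\rm(E)}, for all $S\subset[n]$,
\[
\Delta(S)\le C\eta_n\Big(\sum_{i\in S}h_i^2\Big)^{1/2}.
\]
If $\Gamma$ is also Lipschitz, then $\bE\sup_{t\le T}|\theta_{i,t}-\bar\theta_{i,t}|^2\le C\eta_n^2e^{C(h_i+D(x_i))}$ for all $i$.
\end{enumerate}
\end{theorem}

Theorem \ref{th:unif} is proved in Section \ref{sec:unif}.

\begin{remark}
Part (i) contains \cite[Theorem 2.9]{L}, from which the convergence of the empirical measure is deduced there. Indeed, the hypotheses of that theorem bound the row sums of $\bar A$. They also give $\max_iq_i\to0$: these are the terms $A^{(5)}$ and $A^{(6)}$ in \cite[\S4.1]{L}. Finally, the dilution condition in \cite{L} is $\kappa_n^2w_n=o(n/\log n)$, where $w_n\ge1/\kappa_n$ bounds the edge probabilities. When some edges have probability of order one, it forces $\kappa_n=o(\sqrt{n/\log n})$. We only need $\kappa_n=o(n/\log n)$.
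\end{remark}

\subsection{Sharpness of the assumptions}
Without noise, the Osgood condition is exactly what is needed on rank-one kernels.

\begin{theorem}\label{th:osgood}
Let $W(x,y)=w(x)w(y)$, where $w>0$ is continuous and $\int w\,\dd\ell=1$. Suppose that $\int_0^1\dd r/\omega(r)<\infty$. Take
\[
d=1,\quad c=0,\quad\sigma=0,\quad\Gamma(z,z')=\tanh z+\tanh z',\quad\nu_0^x=\delta_0.
\]
Then the nonlinear equation has, besides the zero solution, a solution that is positive for all $t>0$. Moreover, for every sequence $A^{(n)}\to W$ there are $\eps_n\to0$ such that the empirical measure of the system started from $\theta_{i,0}=\eps_n$ does not converge.
\end{theorem}

Under \eqref{eq:osgood}, such vanishing perturbations are covered by Theorem \ref{th:main}. To see this, replace $I$, $\ell$, $x_i$ by $I\times\R$, $\ell\otimes\delta_0$, $(x_i,\eps_n)$, and take $\nu_0^{(x,\eps)}=\delta_\eps$.

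For the elliptic regime we use the graph discussed in \cite[\S2.7]{L}.

\begin{example}[Power-law graph]\label{ex:pl}
Let $I=(0,1]$ with Lebesgue measure, $x_i=i/n$ and $0<\alpha<1$. Put
\[
w(x)=(1-\alpha)x^{-\alpha},\qquad w_i=w(x_i),\qquad W(x,y)=w(x)w(y).
\]
Take $\mathbb P(\xi_{ij}=1)=1\wedge\rho_nw_iw_j$ and $\kappa_i^{(n)}=1/\rho_n$, where $\rho_n\to0$ and $n\rho_n\to\infty$.
\end{example}

\begin{theorem}\label{th:peano}
In Example \ref{ex:pl}, let $\frac12<\alpha<1$ and $\rho_n=n^{-\delta}$ with $0<\delta<1$. Take
\[
d=1,\quad c=0,\quad\sigma=1,\quad\Gamma(z,z')=\tanh z',\quad\nu_0^x=\delta_0.
\]
The nonlinear equation has two distinct solutions $\nu^+$ and $\nu^-$ such that, $\mathbb P$-a.s., the law of $\nu_n$ under $\bP$ converges to $\frac12(\delta_{\nu^+}+\delta_{\nu^-})$.
\end{theorem}

This kernel belongs to $L^p(\ell\otimes\ell)$ for $p<1/\alpha$. So the sufficient condition $W\in L^2$ for regime (E) cannot be replaced by $W\in L^p$ for any $p<2$. Theorems \ref{th:osgood} and \ref{th:peano} are proved in Section \ref{sec:counter}.

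\subsection{Links with the existing literature}

\subsubsection{Earlier results}
Oliveira and Reis \cite{OR} reached the optimal dilution condition for bounded Lipschitz kernels. Bounded graphons are further studied in \cite{BCW,BCN}. Jabin, Poyato and Soler \cite{JPS} allow very general sparse weights, with bounded row and column sums. Medvedev \cite{M} treats $L^2$ kernels with bounded degree functions, and observes that this excludes power-law graphs unless the coupling is rescaled. Such graphs are considered in \cite{KM} for linear diffusive coupling, and in \cite{MT}, where the mean-field limit is justified after truncating the kernel.

Lacker, Yeung and Zhou \cite{LYZ} prove sharp entropy bounds with respect to the independent projection of \eqref{eq:sys}, and Grass \cite{G} extends them to the Fisher information. Both assume bounded row sums. We do not improve their rates in that setting.

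The closest work on unbounded degrees is that of Crucianelli and Tangpi \cite{CT}. They consider $L^2$ graphons and drifts $b(z,\mu)$ that are Lipschitz in $z$ uniformly over all finite positive measures $\mu$. For the drift $\int\Gamma(z,z')\mu(\dd z')$, this forces $\Gamma$ to be independent of $z$, which excludes the Kuramoto interaction $\sin(z'-z)$, for example. Dependence on $z$ is the main obstacle here: the Lipschitz constant of the drift at $i$ is then of order $D_i$. Theorem \ref{th:osgood} shows that $W\in L^2$ is no longer sufficient in that case, unless there is noise.

\subsubsection{Methods}
The main new tool is Proposition \ref{prop:key}, a closed system of inequalities with one unknown per vertex, valid for every matrix $A$. It uses one stopped Girsanov density for each particle. Girsanov transforms acting on a few particles come from Jabir, Talay and Toma\v sevi\'c \cite{JTT}. For Girsanov's theorem and Pinsker's inequality applied to measurable mean-field interactions, see \cite{La}.

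The synchronous coupling is that of \cite{S,L}, and the use of $\|\cdot\|_\square$ in the diluted regime comes from \cite{OR}. The argument in regime (O) follows Yudovich's uniqueness proof for the Euler equation \cite{Y}. The selection of two solutions in Theorem \ref{th:peano} is analogous to the zero-noise limits of Bafico and Baldi \cite{BB}.

\subsubsection{What is not covered}
We do not settle the endpoint $\alpha=\frac12$ with elliptic noise. Unbounded interactions are treated only for bounded degrees. The spatial profile studied in \cite[\S2.5]{L} is not considered.

\section{Examples}

\subsection{Convergence of random graphs}
We use Bernstein's inequality in a separable Hilbert space \cite[Theorem 3.4]{P}. If the $Y_j$ are independent and centered, with $\|Y_j\|\le m$ and $\sum_j\mathbb E\|Y_j\|^2\le v$, then
\begin{equation}\label{eq:bern}
\mathbb P\Big(\Big\|\sum_jY_j\Big\|\ge r\Big)\le2\exp\Big(-\frac{r^2}{2v+2mr/3}\Big).
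\end{equation}
Constants $C$ may change from line to line. They never depend on $n$ or on the vertices.

\begin{lemma}\label{lem:cut}
If $\frac1n\sum_{ij}\bar A_{ij}$ is bounded and $\kappa_n=o(n)$, then $\mathbb P$-a.s., for large $n$,
\[
\|A-\bar A\|_\square\le C\sqrt{\kappa_n/n}.
\]
In particular, if $\kappa_n=o(n)$ and $\bar A^{(n)}\to W$, then $A^{(n)}\to W$ $\mathbb P$-a.s.
\end{lemma}

\begin{proof}
The maximum defining $\|\cdot\|_\square$ is attained at sign vectors. Fix $f,g\in\{\pm1\}^n$, and group the terms $(i,j)$ and $(j,i)$ in $\sum_{ij}(A-\bar A)_{ij}f_ig_j$. Then \eqref{eq:bern} applies with $m=2\kappa_n/n$ and $v=C\kappa_n$. For $r=K\sqrt{n\kappa_n}$ with $K$ a large constant, its right side is at most $2e^{-3n}$. A union bound over the $4^n$ pairs $(f,g)$ and the Borel--Cantelli lemma finish the proof.
\end{proof}

\subsection{Random positions}
\begin{corollary}\label{cor:iid}
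Let $x_1,x_2,\dots$ be i.i.d.\ with law $\ell$. Given the positions, take $\mathbb P(\xi_{ij}=1)=1\wedge\rho_nW(x_i,x_j)$ and $\kappa_i^{(n)}=1/\rho_n$. Suppose that $n\rho_n\to\infty$, and that either $\rho_n\to0$ or $\rho_nW\le1$. Assume {\rm(E)}, or {\rm(O)}, or {\rm(B)} with $\Gamma$ bounded. Then the conclusions of Theorem \ref{th:main} hold for almost every realization of the positions and of the graph, without assumption {\rm(C)}.
\end{corollary}

\begin{proof}
The map $x\mapsto(W(x,\cdot),\nu_0^x)$ is Borel, with values in a separable metric space. By \cite[Theorem 13.11]{K}, it is continuous for some finer Polish topology on $I$ with the same Borel sets. We work in this topology, so that (C) holds. Almost surely $\ell_n\to\ell$ in it.

Let $V$ be bounded and continuous, with $\|W-V\|_{L^1}\le\eps$. Then
\[
\big\|\bar A-\big(\tfrac1nV(x_i,x_j)\big)\big\|_\square\le\frac1{n^2}\sum_{i\ne j}\big(|W-V|+(W-\rho_n^{-1})_+\big)(x_i,x_j)+\frac{\|V\|_\infty}n.
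\]
For any fixed $K$, we have $(W-\rho_n^{-1})_+\le(W-K)_+$ when $n$ is large. Apply the strong law for $U$-statistics and let $K\to\infty$. The upper limit of the right side is at most $\eps$, so $\bar A^{(n)}\to W$ a.s. Lemma \ref{lem:cut} and Theorem \ref{th:main} apply.
\end{proof}

\subsection{Power-law graphs}
Consider Example \ref{ex:pl}. For $1<p<1/\alpha$, we have $(w_iw_j-\rho_n^{-1})_+\le\rho_n^{p-1}(w_iw_j)^p$. Also $n^{-2}\sum_iw_i^2\le n^{\alpha-1}$. By Lemma \ref{lem:cut}, a.s.\ for large $n$,
\begin{equation}\label{eq:zeta}
\zeta_n:=\big\|A-(\tfrac1nw_iw_j)\big\|_\square\le C\big((n\rho_n)^{-1/2}+\rho_n^{p-1}+n^{\alpha-1}\big).
\end{equation}
Since $w$ is decreasing, $\frac1n\sum_i(w_i-K)_+\le\int(w-K)_+$. Taking $V(x,y)=(w(x)\wedge K)(w(y)\wedge K)$, we see that $A^{(n)}\to W$ a.s.

Here $\omega(r)$ is of order $r^{1-\alpha}$, so Theorem \ref{th:osgood} applies for every $\alpha>0$. With noise the picture is different.

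\begin{corollary}\label{cor:pl}
In Example \ref{ex:pl}, let $\alpha<\frac12$. Let $\sigma$ be invertible, $\Gamma$ bounded and measurable, and $x\mapsto\nu_0^x$ weakly continuous. Then the conclusions of Theorem \ref{th:main} hold $\mathbb P$-a.s.

Suppose in addition that $\nu_0^x$ does not depend on $x$, and that $\rho_n=n^{-\delta}$ with $2\alpha\le\delta<1$. Then $\mathbb P$-a.s., for large $n$ and all $S\subset[n]$,
\[
\Delta(S)\le C\Big(n^{(\delta-1)/2}\sqrt{\log n}+n^{2\alpha-1}\Big)\Big(\sum_{i\in S}x_i^{-2\alpha}\Big)^{1/2}.
\]
In particular, $\max_{|S|=k}\Delta(S)\to0$ for every $k$ when $2\alpha\le\delta<1-2\alpha$.
\end{corollary}

The last statement includes the largest hubs. Its range contains the parameters $\alpha<\frac16$, $2\alpha<\delta<\frac12-\alpha$ for which the question is raised in \cite[\S2.7]{L}.

\begin{proof}
Since $W\in L^2$, the first part follows from Theorem \ref{th:main}.

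In the second part, $\bar A_{ij}=w_iw_j/n$ for $i\ne j$. So $h_i=x_i^{-\alpha}$ satisfies $\sum_j\bar A_{ij}h_j\le h_i/(1-2\alpha)$. Lemma \ref{lem:gir} gives $\TV(\nu^x,\nu^y)\le C|w(x)-w(y)|$. Therefore
\[
\frac{q_i}{h_i}\le\frac{Cw_i}n+C\sum_{j=1}^n\int_{(j-1)/n}^{j/n}\Big(|w(y)-w_j|+w_j\big(1\wedge|w(y)-w_j|\big)\Big)\dd y.
\]
The first term and the term $j=1$ are $O(n^{\alpha-1})$. For $j\ge2$ we have $|w(y)-w_j|\le Cw_j/j$, so the other terms add up to at most $\frac Cn\sum_jw_j^2/j\le Cn^{2\alpha-1}$. Now apply Theorem \ref{th:unif}(ii). For the last statement use $x_i^{-\alpha}\le n^\alpha$, and note that $2\alpha<1-2\alpha$ gives $\alpha<\frac14$.
\end{proof}

\section{Proofs of the convergence results}

\subsection{Two estimates for a fixed matrix}
Here $n$ and $A$ are arbitrary, and the constants do not depend on them. Define
\begin{gather*}
e_{i,t}(z)=\sum_jA_{ij}[\Gamma]_t(z,x_j)-b_t(z,x_i),\qquad\beta_{i,t}=\|e_{i,t}\|_{L^2(\nu_t^{x_i})},\\
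\beta_i^2=\int_0^T\beta_{i,t}^2\,\dd t,\qquad N_i^2=\sum_jA_{ij}^2,\qquad\mathcal E_i=N_i+\beta_i.
\end{gather*}

\begin{proposition}\label{prop:key}
Under {\rm(E)}, there are nondecreasing functions $a_i:[0,T]\to[0,\frac12]$, with $a_i(0)=0$, such that for all $r\le t\le T$, $i\in[n]$ and $S\subset[n]$,
\begin{align}
a_i(t)^2&\le a_i(r)^2+C\int_r^t\Big(\sum_jA_{ij}a_j(s)\Big)^2\dd s+C(1\wedge\mathcal E_i)^2,\label{eq:key}\\
\Delta(S)&\le5\Big(\sum_{i\in S}a_i(T)^2\Big)^{1/2}.\label{eq:keyTV}
\end{align}
If $\Gamma$ is also Lipschitz, then
\begin{equation}\label{eq:keystrong}
\bE\sup_{t\le T}|\theta_{i,t}-\bar\theta_{i,t}|^2\le Ce^{C(D_i+D(x_i))}a_i(T)^2.
\end{equation}
\end{proposition}

The point is that \eqref{eq:key} has no term $D_ia_i$, in contrast with \eqref{eq:sync} below.

\begin{proof}
\emph{Step 1: one density for each particle.} The drift error
\[
F_{i,t}=\sum_jA_{ij}\Gamma(\theta_{i,t},\theta_{j,t})-b_t(\theta_{i,t},x_i)
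\]
is bounded by $\|\Gamma\|_\infty(D_i+D(x_i))$. Let $\tau_i$ be the first time at which
\[
\exp\Big(-\int_0^t\sigma^{-1}F_{i,s}\cdot\dd B_{i,s}-\frac12\int_0^t|\sigma^{-1}F_{i,s}|^2\dd s\Big)
\]
hits $\{\frac12,\frac32\}$, with $\tau_i=\infty$ if this does not happen by time $T$. Let $Z_i$ be this martingale stopped at $\tau_i$, and put $a_i(t)^2=\bE(Z_{i,t}-1)^2$. Then
\begin{equation}\label{eq:Z}
a_i(t)^2=\bE\int_0^{t\wedge\tau_i}Z_{i,s}^2|\sigma^{-1}F_{i,s}|^2\dd s,\qquad\one_{\tau_i\le t}\le2|Z_{i,t}-1|\le1.
\end{equation}
In particular,
\begin{equation}\label{eq:Z2}
\bE\int_0^{T\wedge\tau_i}|\sigma^{-1}F_{i,s}|^2\dd s\le4a_i(T)^2,\qquad\bP(\tau_i\le T)\le4a_i(T)^2.
\end{equation}

Let $\tilde\theta_i$ be equal to $\theta_i$ up to $\tau_i$, and afterwards follow the equation \eqref{eq:nl} with position $x_i$ and noise $B_i$ (see Lemma \ref{lem:gir}). On all of $[0,T]$, it solves \eqref{eq:nl} driven by
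\[
\tilde B_{i,t}=B_{i,t}+\int_0^{t\wedge\tau_i}\sigma^{-1}F_{i,s}\dd s.
\]
The $Z_i$ are driven by independent Brownian motions, so $Z_S=\prod_{i\in S}Z_i$ is a bounded exponential martingale for every $S$. Let $\mathbf Q_S=Z_{S,T}\bP$. By Girsanov's theorem, $(\tilde B_i)_{i\in S}$ is a standard Brownian motion under $\mathbf Q_S$, in the filtration of the whole system. The law of the initial conditions is unchanged. By uniqueness in law,
\begin{equation}\label{eq:prod}
\text{under $\mathbf Q_S$, the law of $(\tilde\theta_i)_{i\in S}$ is }\bigotimes_{i\in S}\nu^{x_i}.
\end{equation}
Note that the processes $\tilde\theta_i$ and $Z_i$ do not depend on $S$.

\emph{Step 2: proof of \eqref{eq:key}.} Fix $i$ and a time $s$, which we drop from the notation. Put $G_j=\Gamma(\tilde\theta_i,\tilde\theta_j)-[\Gamma](\tilde\theta_i,x_j)$. On $\{s<\tau_i\}$ we have $F_i=U_1+U_2+e_i(\tilde\theta_i)$, where
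\[
U_1=\sum_jA_{ij}Z_jG_j,\qquad U_2=\sum_jA_{ij}\Big((1-Z_j)G_j+\Gamma(\tilde\theta_i,\theta_j)-\Gamma(\tilde\theta_i,\tilde\theta_j)\Big).
\]
For distinct $i,j,k$, apply \eqref{eq:prod} with $S=\{i,j,k\}$ and condition on $\tilde\theta_i$. This gives
\[
\bE[Z_iZ_jZ_k\,G_j\cdot G_k]=0.
\]
Since $A_{ii}=0$, it follows that
\[
\bE[Z_i|U_1|^2]=\sum_jA_{ij}^2\,\bE[Z_iZ_j^2|G_j|^2]\le9\|\Gamma\|_\infty^2N_i^2.
\]
Next, $\theta_j=\tilde\theta_j$ unless $\tau_j\le s$. By \eqref{eq:Z}, we get $|U_2|\le6\|\Gamma\|_\infty\sum_jA_{ij}|Z_j-1|$. Minkowski's inequality then gives
\[
\bE[Z_i|U_2|^2]\le54\|\Gamma\|_\infty^2\Big(\sum_jA_{ij}a_j(s)\Big)^2.
\]
Finally, \eqref{eq:prod} with $S=\{i\}$ gives $\bE[Z_i|e_i(\tilde\theta_i)|^2]=\beta_{i,s}^2$.

Insert these three bounds in \eqref{eq:Z}, using $Z_i^2\le\frac32Z_i$. We obtain \eqref{eq:key} with $\mathcal E_i$ in place of $1\wedge\mathcal E_i$. As $a_i\le\frac12$, the truncation is free.

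\emph{Step 3: proof of \eqref{eq:keyTV}.} Let $\Sigma=\sum_{i\in S}a_i(T)^2$. By \eqref{eq:Z2}, the relative entropy of $\bP$ with respect to $\mathbf Q_S$ is $-\bE\log Z_{S,T}\le2\Sigma$. Pinsker's inequality gives $\TV(\bP,\mathbf Q_S)\le\sqrt\Sigma$. Also $\bP(\theta_i\ne\tilde\theta_i\text{ for some }i\in S)\le4\Sigma$. By \eqref{eq:prod},
\[
\Delta(S)\le1\wedge(\sqrt\Sigma+4\Sigma)\le5\sqrt\Sigma.
\]

\emph{Step 4: proof of \eqref{eq:keystrong}.} The process $\theta_i$ solves the equation of $\bar\theta_i$ with the additional drift $F_i$. The function $b_t(\cdot,x_i)$ is $CD(x_i)$-Lipschitz. By Gr\"onwall's lemma,
\[
\sup_{t\le T}|\theta_{i,t}-\bar\theta_{i,t}|\le e^{C(1+D(x_i))}\int_0^T|F_{i,s}|\dd s.
\]
Splitting at $\tau_i$ and using \eqref{eq:Z2}, we have $\bE\int_0^T|F_{i,s}|^2\dd s\le C(1+D_i+D(x_i))^2a_i(T)^2$.
\end{proof}

\begin{proposition}\label{prop:sync}
Assume {\rm(O)} or {\rm(B)}, and let $u_i(t)^2=\bE\sup_{s\le t}|\theta_{i,s}-\bar\theta_{i,s}|_*^2$. For $r\le t\le T$,
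\begin{equation}\label{eq:sync}
u_i(t)\le u_i(r)+C\int_r^t\Big((1+D_i)u_i(s)+\sum_jA_{ij}u_j(s)\Big)\dd s+C\mathcal E_i.
\end{equation}
Under {\rm(B)}, this also holds with $|\cdot|$ in place of $|\cdot|_*$.
\end{proposition}

\begin{proof}
The difference $X_i=\theta_i-\bar\theta_i$ is absolutely continuous, and $\frac{\dd}{\dd t}|X_i|_*\le C|X_i|_*+|H_i|$ a.e., where
\[
H_i=\sum_jA_{ij}\big(\Gamma(\theta_i,\theta_j)-\Gamma(\bar\theta_i,\bar\theta_j)\big)+\sum_jA_{ij}\big(\Gamma(\bar\theta_i,\bar\theta_j)-[\Gamma](\bar\theta_i,x_j)\big)+e_i(\bar\theta_i).
\]
The first sum is bounded by $C\sum_jA_{ij}(|X_i|_*+|X_j|_*)$. By independence, the terms of the second sum are orthogonal in $L^2(\bP)$, so its norm is at most $CN_i$. The last term has norm $\beta_{i,t}$. Integrate in time and apply Minkowski's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:main}
For $f^n\in[0,1]^n$, write $f^n\rightharpoonup f$ if $\frac1n\sum_if_i^n\delta_{x_i}\to f\ell$ weakly. These measures are dominated by $\ell_n$. So every sequence has a subsequence converging in this sense, to some $f:I\to[0,1]$. If $f^n\rightharpoonup f$ and $g^n\rightharpoonup g$, then
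\begin{equation}\label{eq:weak}
\frac1n\sum_{i,j}A_{ij}f_i^ng_j^n\longrightarrow\int f\,Wg\,\dd\ell.
\end{equation}
Indeed, replacing $A$ and $W$ by the kernel $V$ of Definition \ref{def:conv} costs at most $2\eps$ in the limit. For $V$, the claim is the weak convergence of product measures.

In particular, $\frac1n\sum_iD_i$ is bounded. Since $D$ is continuous by (C), we deduce
\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\limsup_n\frac1n\#\{i:\ D_i+D(x_i)\ge K\}=0.
\end{equation}

\begin{lemma}\label{lem:err}
Under the hypotheses of Theorem \ref{th:main}, $\av{1\wedge\mathcal E}\to0$.
\end{lemma}

\begin{proof}
Averaging over random signs $g_j$ and using Khintchine's inequality, we get $\frac1n\sum_i(\sum_jM_{ij}^2)^{1/2}\le C\|M\|_\square$ for every matrix $M$. With $V$ as in Definition \ref{def:conv}, this gives $\av N\le C\eps+\|V\|_\infty n^{-1/2}$ for large $n$. Hence $\av N\to0$.

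Put $\phi=1/(1+D)$ and $\phi_i=\phi(x_i)$. For a bounded continuous map $g$ from $I$ to a Banach space, put $R_i(g)=\sum_jA_{ij}g(x_j)-Wg(x_i)$. We claim that
\begin{equation}\label{eq:R}
\frac1n\sum_i\phi_i\|R_i(g)\|\longrightarrow0.
\end{equation}

First let $g$ take values in $[0,1]$. Set $f_i^n=\one_{R_i(g)>0}$, and pass to a subsequence with $f^n\rightharpoonup f$. By \eqref{eq:weak}, $\frac1n\sum_{ij}\phi_if_i^nA_{ij}g(x_j)\to\int\phi f\,Wg\,\dd\ell$. The sum $\frac1n\sum_i\phi_if_i^nWg(x_i)$ has the same limit, because $\phi\,Wg$ is bounded and continuous. This handles the positive part of $R_i(g)$. The negative part is handled in the same way.

For general $g$, take a countable continuous partition of unity $(\chi_k)$ and points $y_k$ such that $\|g-g(y_k)\|\le\eps$ where $\chi_k>0$. Then
\[
\Big\|g-\sum_{k\le m}\chi_kg(y_k)\Big\|\le\psi_m:=\eps+\|g\|_\infty\Big(1-\sum_{k\le m}\chi_k\Big).
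\]
Apply the scalar case to $\chi_1,\dots,\chi_m$ and $\psi_m$. The upper limit in \eqref{eq:R} is then at most $2\int\phi\,W\psi_m\,\dd\ell$. Letting $m\to\infty$ and then $\eps\to0$ proves \eqref{eq:R}.

By Lemma \ref{lem:cont}, we may apply \eqref{eq:R} for each $t>0$ to $g_t(y)=[\Gamma]_t(\cdot,y)-\Gamma(\cdot,0)$, in the supremum norm. Since $e_{i,t}=R_i(g_t)+\Gamma(\cdot,0)R_i(1)$, we get $\frac1n\sum_i\phi_i\beta_{i,t}\to0$. Moreover $\phi_i\beta_{i,t}\le C(1+D_i)$. By the Cauchy--Schwarz inequality and dominated convergence,
\[
\frac1n\sum_i\phi_i\beta_i\le C\Big(\frac1n\sum_i(1+D_i)\Big)^{1/2}\Big(\int_0^T\frac1n\sum_i\phi_i\beta_{i,t}\,\dd t\Big)^{1/2}\longrightarrow0.
\]
Together with \eqref{eq:tight}, this gives $\av{1\wedge\beta}\to0$.
\end{proof}

\emph{Regime {\rm(E)}.} Since the $a_i$ are nondecreasing, \eqref{eq:key} gives
\[
a_i(t)\le a_i(r)+C\sqrt{t-r}\sum_jA_{ij}a_j(t)+C(1\wedge\mathcal E_i).
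\]
Suppose that $\av{a(r)}\to0$ and $C\lambda\sqrt{t-r}\le\frac12$. Let $a(t)\rightharpoonup f$ along a subsequence. Multiply the inequality by $\psi(x_i)$, where $\psi:I\to[0,1]$ is continuous, and average over $i$. By \eqref{eq:weak} and Lemma \ref{lem:err},
\[
\int\psi f\,\dd\ell\le\frac1{2\lambda}\int\psi\,Wf\,\dd\ell.
\]
So $f\le Wf/(2\lambda)$ a.e. Starting from $f\le1\le h$ and iterating, we get $f\le2^{-k}h$ for every $k$. Thus $f=0$, and $\av{a(t)}\to0$.

After finitely many steps, $\av{a(T)}\to0$. By \eqref{eq:keyTV} and Jensen's inequality, the average in (iii) is at most $5(k\av{a(T)^2})^{1/2}$, which proves (iii). Assertion (ii) follows from \eqref{eq:keystrong} and \eqref{eq:tight}.

\emph{Regime {\rm(O)}.} Here $u_i\le1$, so $\mathcal E_i$ can be replaced by $1\wedge\mathcal E_i$ in \eqref{eq:sync}. Let $U(t)=\limsup_n\av{u(t)}$. If $u(s)\rightharpoonup f$ along a subsequence, then $\int f\dd\ell\le U(s)$. By \eqref{eq:weak},
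\[
\frac1n\sum_i\Big((1+D_i)u_i(s)+\sum_jA_{ij}u_j(s)\Big)\longrightarrow\int(1+D+D^*)f\,\dd\ell\le\omega(U(s)).
\]
The left side is bounded uniformly in $n$ and $s$. Fatou's lemma and Lemma \ref{lem:err} therefore give
\[
U(t)\le C\int_0^t\omega(U(s))\dd s.
\]
The function $\omega$ is continuous and nondecreasing, and vanishes only at $0$. By \eqref{eq:osgood} and Osgood's lemma, $U\equiv0$. This is (ii).

\emph{Regime {\rm(B)}.} The $u_i$ are uniformly bounded. This is clear if $\Gamma$ is bounded. Otherwise $D_i$ and $\mathcal E_i$ are uniformly bounded, and Gr\"onwall's lemma applies to $\max_iu_i$ in \eqref{eq:sync}. So we may again replace $\mathcal E_i$ by $1\wedge\mathcal E_i$.

Suppose that $\av{u(r)}\to0$. As in regime (E), every weak limit $f$ of $u(t)$ is bounded and satisfies $f\le C(t-r)((1+D)f+Wf)$. Hence $f=0$ if $C(t-r)(1+2\sup D)<1$. Iterating proves (ii).

\emph{Proof of {\rm(i)}.} Let $\bar\nu_n=\frac1n\sum_i\delta_{(\bar\theta_i,x_i)}$. The variance of $\langle\bar\nu_n,\varphi\rangle$ is $O(1/n)$. Its mean tends to $\langle\nu,\varphi\rangle$, because $x\mapsto\int\varphi(\theta,x)\nu^x(\dd\theta)$ is bounded and continuous by Lemma \ref{lem:cont}. So (i) holds for $\bar\nu_n$.

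The quantity $\bE|\langle\nu_n-\nu,\varphi\rangle|^2$ is an average of expectations of bounded functions of two particles. Under (E), assertion (iii) with $k=2$ therefore gives (i). In the other regimes, (ii) gives (i) for bounded Lipschitz $\varphi$. Hence $\nu_n\to\nu$ weakly in probability, and (i) follows for all bounded continuous $\varphi$. \qed

\subsection{Proof of Theorem \ref{th:unif}}\label{sec:unif}
Take $n$ so large that $\eta_n<1$, and put $\hat h_j=h_j\wedge\eta_n^{-1}\ge1$. By \eqref{eq:bern},
\[
\Big\|\sum_jY_j\Big\|\le C\big(\sqrt{v\log n}+m\log n\big)
\]
with probability at least $1-2n^{-3}$. We use this twice in each row $i$, whose entries are independent.

First take $Y_j=(A_{ij}-\bar A_{ij})\hat h_j$. Here $m=\kappa_n/(n\eta_n)\le1/\log n$ and $v=m\lambda'h_i$. Then take $Y_j=(A_{ij}-\bar A_{ij})[\Gamma](\cdot,x_j)$, in the space $L^2(\nu_t^{x_i}(\dd z)\dd t)$. Here $m=C\kappa_n/n$ and $v=C\kappa_nh_i/n$.

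By a union bound and the Borel--Cantelli lemma, a.s.\ for large $n$ and all $i$,
\[
D_i\le\sum_jA_{ij}\hat h_j\le Ch_i,\qquad\beta_i\le q_i+C\eta_n\sqrt{h_i}.
\]
Since $N_i^2\le\kappa_nD_i/n$, we obtain $1\wedge\mathcal E_i\le C\eta_nh_i$.

In case (i), we have $q_i\le\eta_n$, so $D_i\le C$ and $\mathcal E_i\le C\eta_n$. Apply Gr\"onwall's lemma to $\max_iu_i$ in \eqref{eq:sync}, with the norm $|\cdot|$.

In case (ii), let $\mathcal R(t)=\eta_n\vee\max_ia_i(t)/h_i$. Then $a_j\le1\wedge\mathcal Rh_j\le\mathcal R\hat h_j$, so $\sum_jA_{ij}a_j\le C\mathcal Rh_i$. By \eqref{eq:key},
\[
\mathcal R(t)^2\le C\eta_n^2+C\int_0^t\mathcal R(s)^2\dd s.
\]
Hence $a_i(T)\le C\eta_nh_i$. We conclude with \eqref{eq:keyTV} and \eqref{eq:keystrong}. \qed

\section{Proofs of the sharpness results}\label{sec:counter}

\subsection{Proof of Theorem \ref{th:osgood}}
For $\eps>0$ and $w_K=w\wedge K$, let $y^{\eps,K}$ be the solution of
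\[
\dot y_t(x)=w_K(x)\int w_K(x')\big(\tanh y_t(x)+\tanh y_t(x')\big)\ell(\dd x'),\qquad y_0\equiv\eps.
\]
This is a Lipschitz equation in the space of bounded functions. Its Picard iterates are nondecreasing in $\eps$ and $K$, and hence so is $y^{\eps,K}$. Also $\eps\le y_t^{\eps,K}\le\eps+2wt$. By dominated convergence, $y^\eps=\lim_Ky^{\eps,K}$ and $y^0=\lim_{\eps\downarrow0}y^\eps$ solve the nonlinear equation
\[
\dot y_t(x)=w(x)\big(\tanh y_t(x)+m_t\big),\qquad m_t=\int w\tanh y_t\,\dd\ell,
\]
with initial values $\eps$ and $0$. We bound $m^\eps$ from below, uniformly in $\eps$.

For $0<r\le1$, let
\[
\omega_w(r)=\sup\Big\{\int wf\dd\ell:\ 0\le f\le1,\ \int f\dd\ell\le r\Big\},\qquad\Lambda(r)=\frac{\omega_w(r)}{2r}.
\]
The function $\omega_w$ is concave and $\omega_w(r)\ge r$. Thus $\Lambda$ is nonincreasing and $\omega\le3\omega_w$. Moreover,
\begin{equation}\label{eq:tail}
\int w\one_{w\ge\Lambda(r)}\dd\ell\ge\omega_w(r)-r\Lambda(r)\ge\frac r2.
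\end{equation}
For $k\ge0$, put $r_k=e^{-2^k}$ and $s_k=2^{k+3}/\Lambda(r_k)$. For $k\ge1$ we have $\int_{r_k}^{r_{k-1}}\dd r/\omega_w(r)\ge s_k/32$. The hypothesis therefore gives $\sum_ks_k<\infty$.

Both $y^\eps$ and $m^\eps$ increase with time. Suppose that $m_t^\eps\ge r_{k+1}/4$. From time $t$ on, and as long as $y^\eps(x)\le1$,
\[
\dot y^\eps(x)\ge\tfrac12w(x)\big(y^\eps(x)+r_{k+1}/2\big).
\]
So $y^\eps(x)$ reaches $1$ within a time
\[
\frac2{w(x)}\log\Big(1+\frac2{r_{k+1}}\Big)\le\frac{2^{k+3}}{w(x)}.
\]
Thus $y_{t+s_k}^\eps\ge1$ on $\{w\ge\Lambda(r_k)\}$, and \eqref{eq:tail} gives $m_{t+s_k}^\eps\ge r_k/4$.

Now $m_0^\eps=\tanh\eps\ge r_k/4$ for all large $k$. By downward induction, $m_t^\eps\ge r_k/4$ whenever $t\ge\sum_{l\ge k}s_l$, for every $k$. This bound passes to $m^0$. Hence $y_t^0(x)>0$ for all $t>0$ and all $x$.

We turn to the particle system. Let $\chi=w_K/w$. The matrices $(\chi(x_i)\chi(x_j)A_{ij})$ converge to the bounded kernel $w_K(x)w_K(y)$. Comparing Picard iterates again, the system with matrix $A$ started from $\eps$ dominates the system with this smaller matrix. Apply Theorem \ref{th:main} to the latter and let $K\to\infty$. For the system started from $\eps$, we get
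\[
\liminf_n\frac1n\sum_i\tanh\theta_{i,T}\ge\int\tanh y_T^\eps\,\dd\ell\ge\int\tanh y_T^0\,\dd\ell>0.
\]
The last bound does not depend on $\eps$. By a diagonal argument, it holds for the system started from some $\eps_n'\downarrow0$. The dynamics is odd, so $\eps_n=(-1)^n\eps_n'$ has the required property. \qed

\subsection{Proof of Theorem \ref{th:peano}}
By \eqref{eq:zeta}, there is $\iota_0\in(0,\frac14)$ such that, a.s., $\zeta_n\le n^{-\iota_0}$ for large $n$. Fix such a sequence of graphs. Below, $c_0,c_1,\dots$ are positive constants. Define
\[
M_t=\int_0^t\frac1n\sum_jw_j\tanh\theta_{j,s}\,\dd s.
\]
This process is $1$-Lipschitz. For every choice of continuous driving paths, the definition of $\zeta_n$ gives
\begin{equation}\label{eq:dec}
\theta_{i,t}=w_iM_t+B_{i,t}+r_{i,t},\qquad\frac1n\sum_i\sup_{t\le T}|r_{i,t}|\le T\zeta_n.
\end{equation}

Let $\psi_t(y)=\bE\tanh(y+B_t)$ and $\Phi(t,m)=\int_0^1w(x)\psi_t(w(x)m)\dd x$. Both are odd and increasing in the space variable. Put $\gamma=1/\alpha-1\in(0,1)$. For $m>0$, the change of variable $x=m^{1/\alpha}y$ gives
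\begin{equation}\label{eq:scale}
\Phi(t,m)=m^\gamma G(t,m),\qquad G(t,m)=\int_0^{m^{-1/\alpha}}w(y)\psi_t(w(y))\dd y,
\end{equation}
where $w$ is extended to $(0,\infty)$ by the same formula. The function $G$ is nonincreasing in $m$, and $G\ge c_0$ on $[0,T]\times(0,T]$.

\medskip
\textbf{Claim 1.} \emph{There is $\iota\in(0,\iota_0)$ such that, with probability tending to one,}
\[
\sup_{t\le T}|\dot M_t-\Phi(t,M_t)|\le n^{-\iota}.
\]

Let $K=n^{\iota_0/2}$. The region $\{w>K\}$ contributes at most $\int w\one_{w>K}\le CK^{-\gamma}$, both to $\dot M$ and to $\Phi$. In the rest of $\dot M$, dropping the $r_j$ of \eqref{eq:dec} costs at most $KT\zeta_n$. Next we show that, with probability tending to one,
\[
\sup_{t\le T,\,|m|\le T}\Big|\frac1n\sum_{j:\,w_j\le K}w_j\big(\tanh(w_jm+B_{j,t})-\psi_t(w_jm)\big)\Big|\le CKn^{-1/4}.
\]
At each point of a grid of mesh $1/n$ in $(t,m)$, Hoeffding's inequality bounds the probability of exceeding $Kn^{-1/4}$ by $2e^{-\sqrt n/2}$. To pass from the grid to all points, note that the sum is $2K^2$-Lipschitz in $m$ and that $|\psi_t-\psi_s|\le|t-s|^{1/2}$. Note also that $\max_j\sup_{|t-s|\le1/n}|B_{j,t}-B_{j,s}|\le n^{-1/4}$ with probability tending to one.

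Finally, $x\mapsto w\,\psi_t(wm)\one_{w\le K}$ has total variation at most $2K$. So its Riemann sum differs from its integral by at most $2K/n$. All these errors are bounded by negative powers of $n$, which proves Claim 1.

\medskip
Claim 1 says nothing about $M$ while $|M|$ is very small. The next claim shows that $M$ leaves this region at once. Let $\tau=\inf\{t:|M_t|=n^{-\iota}\}$.

\medskip
\textbf{Claim 2.} \emph{For every $t_0\in(0,T]$, $\bP(\tau>t_0)\to0$.}

Let $J=\{i:n^{-\iota}\le x_i\le2n^{-\iota}\}$. Then $|J|\sim n^{1-\iota}$, and $c_1n^{\alpha\iota}\le w_i\le n^{\alpha\iota}$ on $J$. Put $p=\bP(\sup_{t\le T}|B_t|\le1)>0$. Let $\mathcal B$ be the event that $\tau>t_0$ and that at least $p|J|/2$ indices $i\in J$ satisfy $\sup_{t\le T}|B_{i,t}|\le1$. By the law of large numbers, it is enough to prove $\bP(\mathcal B)\to0$.

By \eqref{eq:dec}, at most $Tn\zeta_n=o(|J|)$ indices have $\sup_t|r_{i,t}|>1$. So on $\mathcal B$, for large $n$, there is a set $S\subset J$ with $|S|\ge p|J|/4$ and
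\[
|\theta_{i,t}|\le3\qquad(i\in S,\ t\le t_0).
\]
Let $S=S_1\cup S_2$ be a partition with $|S_1|=\lfloor|S|/2\rfloor$. Then
\[
\sum_{i\in S_1,\,j\in S_2}A_{ij}\ge c_1^2n^{2\alpha\iota-1}|S_1||S_2|-n\zeta_n\ge L_n|S|,\qquad L_n:=c_2n^{(2\alpha-1)\iota}.
\]
Since $\alpha>\frac12$, $L_n$ is a positive power of $n$.

Remove from $S$, one at a time, any vertex $i$ for which the sum of $A_{ij}$ over the remaining $j$ is less than $L_n$. This cannot exhaust $S$: taking for $S_1$ the first $\lfloor|S|/2\rfloor$ vertices removed would contradict the last display. We are left with a nonempty set $S'\subset S$ such that $\sum_{j\in S'}A_{ij}\ge L_n$ for all $i\in S'$.

Now write $B_{i,t}=B_{i,t}^\circ+Xt$, with $X=\frac1{nT}\sum_iB_{i,T}$. The Gaussian variable $X$ has variance $1/(nT)$. It is uncorrelated with $B^\circ$, hence independent of it. Fix $B^\circ$ and regard the solution as a function of $X\in\R$. The derivatives $v_i=\partial_X\theta_i$ satisfy
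\[
\dot v_i=1+\sum_jA_{ij}\cosh^{-2}(\theta_j)\,v_j,\qquad v_{i,0}=0,
\]
so they are nonnegative. Therefore $H(X)=\sum_i\tanh\theta_{i,t_0}$ is nondecreasing, and $\int_\R H'\le2n$.

Let $c_3=\cosh^{-2}3$. On $\mathcal B$, the function $\underline v=\min_{i\in S'}v_i$ satisfies $\underline v_t\ge t+c_3L_n\int_0^t\underline v_s\dd s$ for $t\le t_0$. Hence
\[
H'(X)\ge c_3\,\underline v_{t_0}\ge\frac{e^{c_3L_nt_0}-1}{L_n}\qquad\text{on }\mathcal B.
\]
This bounds the Lebesgue measure of the set of $X$ for which $\mathcal B$ occurs. The density of $X$ is at most $\sqrt{nT}$, so
\[
\bP(\mathcal B\mid B^\circ)\le\frac{2nL_n\sqrt{nT}}{e^{c_3L_nt_0}-1}\longrightarrow0.
\]
This proves Claim 2.

\medskip
\textbf{Conclusion.} For large $n$ and $n^{-\iota}\le|m|\le T$, \eqref{eq:scale} gives $|\Phi(t,m)|\ge c_0|m|^\gamma\ge2n^{-\iota}$. On the event of Claim 1, $M$ therefore keeps its sign after $\tau$, and $\frac{\dd}{\dd t}|M|\ge\frac{c_0}2|M|^\gamma$. Thus
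\[
|M_t|\ge c_4(t-\tau)_+^{1/(1-\gamma)}.
\]
The laws of $M$ are tight, since $M$ is $1$-Lipschitz. By the two claims, every limit law is carried by the solutions of $\dot m=\Phi(t,m)$, $m_0=0$, that do not vanish on $(0,T]$. As $\Phi$ is odd, there is in particular a positive solution $m^+$.

It is unique. Indeed, for a positive solution $m$, \eqref{eq:scale} gives $\frac{\dd}{\dd t}m^{1-\gamma}=(1-\gamma)G(t,m)$. Since $G$ is nonincreasing in $m$, the difference $|m^{1-\gamma}-(m^+)^{1-\gamma}|$ is nonincreasing in time. It tends to $0$ as $t\downarrow0$, so it vanishes.

By the symmetry $B\mapsto-B$, the law of $M$ converges to $\frac12(\delta_{m^+}+\delta_{-m^+})$. Let $\nu^\pm$ be the law of $(\pm w(x)m^++B,x)$, where $x\sim\ell$ is independent of $B$. These are two distinct solutions of the nonlinear equation.

Finally, $\frac1n\sum_i\delta_{(B_i,x_i)}$ converges in probability to the product of Wiener measure and $\ell$. The map $(m,B,x)\mapsto(w(x)m+B,x)$ is continuous. The theorem now follows from \eqref{eq:dec}. \qed

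\appendix
\section{Well-posedness and regularity of the nonlinear process}\label{app}

\subsection{A standard lemma}
\begin{lemma}\label{lem:gir}
Let $\sigma$ be invertible and let $g_t(z)$ be bounded and measurable. The equation
\[
\dd X_t=(c+g_t)(X_t)\dd t+\sigma\dd B_t
\]
has a pathwise unique strong solution. Suppose that $Y$ has the same initial law and solves this equation with an additional adapted drift $\sigma v_t$. Then, for every $\eta\ge0$,
\[
\TV({\rm Law}(X),{\rm Law}(Y))\le\frac\eta2+\bP\Big(\int_0^T|v_t|^2\dd t>\eta^2\Big).
\]
\end{lemma}

\begin{proof}
Veretennikov's theorem \cite{V} gives strong existence and pathwise uniqueness for bounded measurable drift and constant invertible $\sigma$. It extends to our drift by localization, since $z\cdot c(z)\le C(1+|z|^2)$ prevents explosion.

Switch off the additional drift when $\int_0^t|v|^2$ first exceeds $\eta^2$. This changes $Y$ only on the event in the statement. By Girsanov's theorem, the law of the new process has entropy at most $\eta^2/2$ relative to that of $X$. Apply Pinsker's inequality.
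\end{proof}

In dimension $nd$, the lemma also shows that \eqref{eq:sys} is well posed under (E).

\subsection{Proof of Proposition \ref{prop:wp}}
Given a family $\mu=(\mu^x)$, let $(\Theta\mu)^x$ be the law of the solution of \eqref{eq:nl} with $b$ computed from $\mu$. It is defined for every $x$ and depends only on the $\ell$-a.e.\ class of $\mu$. So it suffices to find a unique fixed point modulo null sets.

\emph{Regime {\rm(E)}.} Let $\delta_t(\mu,\mu')$ be the essential supremum of $\TV(\mu^x,\mu'^x)/h(x)$, the laws being restricted to $[0,t]$. Then $\delta_T$ is a bounded complete metric. For a.e.\ $x$, the drifts computed from $\mu$ and $\mu'$ differ at time $s$ by at most $2\|\Gamma\|_\infty\lambda h(x)\delta_s(\mu,\mu')$. By Lemma \ref{lem:gir},
\[
\delta_t(\Theta\mu,\Theta\mu')^2\le C\int_0^t\delta_s(\mu,\mu')^2\dd s.
\]
Hence some power of $\Theta$ is a contraction.

\emph{Regimes {\rm(B)} and {\rm(O)}.} Realize the initial conditions on one probability space, jointly measurably in $x$, and use a single Brownian motion for all $x$. For a measurable family of processes $X=(X^x)$, let $\Theta X$ be the family of solutions with $b$ computed from the laws of $X$. Put $u_t^{X,Y}(x)^2=\bE\sup_{s\le t}|X_s^x-Y_s^x|_*^2$. As in Proposition \ref{prop:sync},
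\begin{equation}\label{eq:picard}
u_t^{\Theta X,\Theta Y}\le C\int_0^t\Big((1+D)u_s^{\Theta X,\Theta Y}+Wu_s^{X,Y}\Big)\dd s.
\end{equation}

Under (B), use $|\cdot|$ in place of $|\cdot|_*$. By It\^o's formula and Gr\"onwall's lemma, $\Theta$ preserves the families with $\sup_x\bE\sup_t|X_t^x|^2<\infty$. The same estimate shows that any solution with bounded second moments gives such a family. Taking the supremum over $x$ in \eqref{eq:picard}, we see that some power of $\Theta$ is a contraction.

Under (O), put $U_t^{X,Y}=\int u_t^{X,Y}\dd\ell$. Then $U_T$ is a complete metric for convergence in measure, and \eqref{eq:picard} gives
\begin{equation}\label{eq:picard2}
U_t^{\Theta X,\Theta Y}\le C\int_0^t\big(\omega(U_s^{\Theta X,\Theta Y})+\omega(U_s^{X,Y})\big)\dd s.
\end{equation}
Let $X^k=\Theta^kX^0$ and $U_t=\limsup_{k,l\to\infty}U_t^{X^k,X^l}$. By Fatou's lemma, $U_t\le2C\int_0^t\omega(U_s)\dd s$. By Osgood's lemma $U\equiv0$, so $(X^k)$ converges. The same argument applied to \eqref{eq:picard2} shows that $\Theta$ is continuous, so the limit is a fixed point. It also shows that two fixed points coincide. \qed

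\subsection{Spatial regularity}
\begin{lemma}\label{lem:cont}
Assume {\rm(C)} and one of {\rm(E)}, {\rm(O)}, {\rm(B)}. Then $x\mapsto\nu^x$ is weakly continuous. The map $x\mapsto[\Gamma]_t(\cdot,x)-\Gamma(\cdot,0)$ is bounded in the supremum norm, uniformly in $t$. It is continuous in this norm for each $t>0$.
\end{lemma}

\begin{proof}
Boundedness follows from that of $\Gamma$, or from the moment bound under (B). Let $x'\to x$, and put $\vartheta=\|W(x',\cdot)-W(x,\cdot)\|_{L^1}\to0$. By Skorokhod's theorem, we may couple the initial conditions so that they converge a.s.

Under (O) or (B), we have $|b_t(z,x')-b_t(z,x)|\le C\vartheta(1+|z|)$, and the Lipschitz constants $CD(x')$ stay bounded. With a common noise, Gr\"onwall's lemma gives $\bar\theta^{x'}\to\bar\theta^x$ uniformly on $[0,T]$, a.s. By uniform integrability,
\[
\|[\Gamma]_t(\cdot,x')-[\Gamma]_t(\cdot,x)\|_\infty\le C\,\bE|\bar\theta_t^{x'}-\bar\theta_t^x|_*\longrightarrow0.
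\]

Under (E), we use Lemma \ref{lem:gir}. Replacing $b(\cdot,x')$ by $b(\cdot,x)$ changes the law by $O(\vartheta)$ in total variation. Switching off $b(\cdot,x)$ on $[0,\eps]$, with $\eps<t$, changes it by $O(\sqrt\eps)$. Both bounds are uniform in the initial law.

Let $X^z$ solve the resulting equation from $z$. It remains to show that the law of $X^z$ is weakly continuous in $z$, and that its restriction to $[\eps,T]$ is continuous in total variation. The process $Y_s=X_s^z+(1-s/\eps)_+(z'-z)$ starts from $z'$, stays within $|z'-z|$ of $X^z$, and equals $X^z$ on $[\eps,T]$. It solves the equation of $X^{z'}$ with the additional drift
\[
\one_{s<\eps}\big(c(X_s^z)-c(Y_s)-(z'-z)/\eps\big).
\]
As $z'\to z$, this drift tends to $0$ uniformly, a.s. By Lemma \ref{lem:gir}, $\TV({\rm Law}(Y),{\rm Law}(X^{z'}))\to0$, which proves both statements.
\end{proof}

\end{document}
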